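\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\vol}{\operatorname{vol}}
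\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of the local character expansion]{An elementary proof of the local character expansion for mod-$\ell$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a finite-length admissible representation of a reductive $p$-adic group, with $p$ very large, over an algebraically closed field of characteristic other than $p$. Tsai proved that, above the depth of $\pi$, the multiplicities of degenerate Moy--Prasad types in $\pi$ are given by a unique rational combination of nilpotent orbital integrals. We give a proof that needs neither DeBacker's lifting of degenerate cosets to nilpotent orbits nor any homogeneity theorem. The formula holds at very high levels for a formal reason, and an argument over the residue field shows that a failure at one level would persist at all higher levels.
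\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\cO_F$, maximal ideal $\fm_F=\varpi\cO_F$ and residue field $k$ of characteristic $p$. Let $G$ be the group of $F$-points of a connected reductive $F$-group $\bG$, for which $p$ is very large in the sense of \S\ref{sec:conv}. We write $\fg$ for its Lie algebra, $\cN\subset\fg^*$ for the nilpotent cone, and $\mu_\cO$ for the invariant measure on an orbit $\cO\in\cN/G$, normalized as in \cite[I.8]{MW87}. Fix an algebraically closed field $C$ of characteristic $\ell\ne p$, where $\ell=0$ is allowed, and a character $\tilde\psi:F/\fm_F\to C^\times$ whose restriction $\psi$ to $k$ is non-trivial.

If $\operatorname{char}(F)=0$ and $C=\C$, then Howe \cite{How74} and Harish-Chandra \cite[Theorem 16.2]{HC99} attach to each finite-length admissible representation $\pi$ complex numbers $\tilde c_\cO(\pi,\tilde\psi)$ such that
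\begin{equation}\label{eq:HC}
\Theta_\pi(f)=\sum_{\cO\in\cN/G}\tilde c_\cO(\pi,\tilde\psi)\,\mu_\cO(\widehat{f\circ\exp})
\end{equation}
for all $f$ supported close enough to $1$. Here $\hat h(X)=\int_\fg\tilde\psi(\langle X,Y\rangle)h(Y)\,dY$, and the Haar measures on $\fg$ and $G$ correspond under $\exp$.

For general $F$ and $C$, Tsai \cite{Tsa25b} replaces character values by multiplicities. Following that paper, we write $G_{x\ge s}\supset G_{x>s}$ for the Moy--Prasad subgroups at a point $x$ of the reduced building $\cB$, and $G_{x=s}$ for their quotient; similarly for $\fg$ and $\fg^*$. An element $\phi\in\fg^*_{x=-s}$ will be viewed as a compact open subset of $\fg^*$ and called a coset of {\bf level} $s$. It is {\bf degenerate} if it meets $\cN$. For $s>0$, composing $\psi(\langle\phi,\cdot\rangle)$ with the Moy--Prasad isomorphism $G_{x=s}\cong\fg_{x=s}$ gives a character $\psi_\phi$ of $G_{x\ge s}$. For a finite-length admissible $C$-representation $\pi$ of $G$, put
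\[
m_{x,s}(\phi):=\dim_C\Hom_{G_{x\ge s}}(\psi_\phi,\pi).
\]
By \cite[Theorem 5.2 and \S7.1]{MP94} and \cite[II.5.7]{Vig96}, the depth of $\pi$ has the property that
\begin{equation}\label{eq:depth}
m_{x,s}(\phi)=0\quad\text{if $s>\depth(\pi)$ and $\phi$ is not degenerate.}
\end{equation}
We prove the following.

\begin{theorem}[{\cite[Theorem 1]{Tsa25b}}]\label{thm:main}
Let $\pi$ be a finite-length admissible $C$-representation of $G$. There are rational numbers $c_\cO(\pi,\psi)$ such that
\begin{equation}\label{eq:main}
m_{x,s}(\phi)=\sum_{\cO\in\cN/G}c_\cO(\pi,\psi)\,\mu_\cO(\phi)
\end{equation}
for all $s>\depth(\pi)$, all $x\in\cB$ and all degenerate $\phi\in\fg^*_{x=-s}$. These numbers are unique. If $\operatorname{char}(F)=0$ and $C=\C$, they are the coefficients $\tilde c_\cO(\pi,\tilde\psi)$ of \eqref{eq:HC}.
\end{theorem}

The proof in \cite{Tsa25b} rests on the DeBacker lift, which assigns a nilpotent orbit to every degenerate coset. It uses the lifting of $\slt$-triples from $k$ to $F$, their conjugacy, and the description of how nilpotent orbits meet a coset \cite[5.2.3, 5.2.5, 5.3.3]{De02b}. Two cosets with the same lift are then compared along a geodesic in $\cB$, and an induction over the closure order concludes. The companion paper \cite{Tsa25a} instead lifts the character to characteristic zero and feeds it into the proof of DeBacker's homogeneity theorem \cite{De02a}. That theorem depends on \cite{De02b} in turn, and it assumes an equivariant mock exponential map.

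The proof below uses none of these results, and never assigns an orbit to a coset. Existence comes from two observations.
\begin{enumerate}
\item Deep congruence quotients of $G$ are abelian. So the multiplicities of their characters, once rescaled, form in the limit an invariant distribution on $\cN$. This gives \eqref{eq:main} at every sufficiently large integer level, with coefficients that might depend on the level.
\item If \eqref{eq:main} fails at level $s$, then it fails at all slightly larger levels. This is a statement about a single Moy--Prasad quotient.
\end{enumerate}
Since DeBacker lifts play no role, existence holds even for $\SL_p(\Q_p)$, where they are not available; see Remark \ref{rmk:SL}.

Several of the ingredients are borrowed. The additivity \eqref{eq:add} is also the starting point of \cite[\S4]{Tsa25b}. Indexing characters of congruence quotients by cosets in $\fg^*$ goes back to Howe \cite{How74}, and Lapid and Shusterman \cite{LS26} do so with arbitrary analytic charts for another purpose. The second observation is a form of the triangularity of generalized Gelfand--Graev characters, which was applied to \eqref{eq:HC} in \cite{BM97} and \cite{CO23}; we prove it with the big cell argument of \cite[Theorem 3.3]{BMRT13}. Uniqueness is an easy case of the ``descent and recovery'' of Waldspurger and DeBacker \cite{De02a}. All of these arguments are written out below.

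\section{Hypotheses and conventions}\label{sec:conv}

The meaning of ``very large'' is that of \cite{Tsa25b}: the hypotheses of \cite[\S4.2]{De02b} hold, $\bG$ is tamely ramified, and an invariant form identifies $\fg^*$ with $\fg$ compatibly with the filtrations. We normalize $\varpi$ to have valuation $1$. Let $\sG_x$ be the connected reductive $k$-group with $\sG_x(k)=G_{x=0}$; it acts algebraically on each $\fg^*_{x=t}$. Apart from tameness, we need only the following consequences of the assumption on $p$.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For each degenerate $\phi\in\fg^*_{x=u}$ there is a $k$-cocharacter $\lambda$ of $\sG_x$ with $\lambda(a)\phi=a^2\phi$ for all $a\in\bar k^\times$.
\item\label{H2} One can choose $\lambda$ so that, for all $t>u$, the positive weight spaces of $\lambda$ in $\fg^*_{x=t}$ lie in $[\fg_{x=t-u},\phi]$. Also, for $X\in\fg^*_{x\ge u}$ and $Z\in\fg_{x\ge t-u}$, some $g\in G_{x>0}$ satisfies $g.X\equiv X+[Z,X]$ modulo $\fg^*_{x>t}$.
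\item\label{H3} The nilpotent orbits are separable and finite in number, and each $\mu_\cO$ is finite on compact subsets of $\fg^*$ \cite{Ran72,Mc04}.
\end{enumerate}
The second half of \ref{H2} is \cite[Hypothesis 4.2.7]{De02b}. Its first half and \ref{H1} come from \cite[Hypothesis 4.2.1]{De02b}.\footnote{For $\phi=0$ take $\lambda$ trivial. Otherwise that hypothesis gives an $\slt$-triple $(\phi,h,\phi^-)$ in $\bigoplus_{t\in\R/\Z}\fg_{x=t}$ and a cocharacter $\lambda$ whose weights $i$ on this space satisfy $|i|\le p-3$, with $h$ acting by $i$ in weight $i$. So $\phi$ and $\phi^-$ have weights $2$ and $-2$. Suppose $\phi$ killed a non-zero linear form $\xi$ of weight $-i<0$. For the least $j$ with $(\phi^-)^j\xi=0$ we would get $p\mid j(i+j-1)$, although $i+2(j-1)<p$. Hence the image of $\operatorname{ad}\phi$ contains all positive weight spaces.}

Let $J$ be the space of $G$-invariant linear forms $C_c^\infty(\cN,\Q)\to\Q$. We view them as distributions on $\fg^*$, and write $T(\Omega)$ for the value of $T$ on the characteristic function of $\Omega$. An orbit carries only one invariant distribution up to scalars, and the $\mu_\cO$ take rational values.\footnote{This is implicit in \cite{Tsa25b}. We recall the argument of \cite[\S A.1]{Tsa25a}. Up to a power of $|k|$, the measure $\mu_\cO$ is that of the top power of the Kirillov form, so it is rational on compact open subsets of $\cO$. If $\rho:\C\to\Q$ is a $\Q$-linear projection, $\rho\circ\mu_\cO-\mu_\cO$ is therefore a combination of the $\mu_{\cO'}$ with $\cO'\subset\overline{\cO}\smallsetminus\cO$. Dilating sets by $\varpi^{-2}$ multiplies it by $|k|^{\dim\cO}$, and multiplies $\mu_{\cO'}$ by the smaller number $|k|^{\dim\cO'}$. So it is zero.} By \ref{H3}, the $\mu_\cO$ are therefore a basis of $J$.

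We also use three standard facts about the filtrations; see \cite{MP94} and \cite[Chapter 13]{KP23}.

\subsection*{Nearby points}
For $(y,u)$ close to $(x,t)$ in $\cB\times\R$ we have
\begin{equation}\label{eq:near}
\fg^*_{x>t}\subset\fg^*_{y>u}\subset\fg^*_{y\ge u}\subset\fg^*_{x\ge t}.
\end{equation}
The same holds for $\fg$, and for $G$ if $t>0$, compatibly with the Moy--Prasad isomorphisms. At integer levels all these objects depend only on the facet of $x$. The $G$-translates of one compact chamber cover $\cB$. So there are finitely many facets modulo $G$, and any sequence in $\cB$ converges after we translate its terms and pass to a subsequence.

\subsection*{Moving along a cocharacter}
A $k$-cocharacter $\lambda$ of $\sG_x$ lifts to a maximal split torus of $\bG$ whose apartment contains $x$. Write $V=\fg^*_{x=t}=\bigoplus_iV_i$ for the weight decomposition. An affine root contributing to $V_i$ has value $t+i\eps$ at $x+\eps\lambda$. Hence, for $j\in\Z$ and small $\eps>0$, the images of $\fg^*_{y\ge u}\supset\fg^*_{y>u}$ in $V$ are
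\begin{equation}\label{eq:move}
\begin{array}{ll}
V_{\ge j}\supset V_{>j}&\text{if }(y,u)=(x+\eps\lambda,\;t+j\eps),\\[2pt]
V_{\le j}\supset V_{<j}&\text{if }(y,u)=(x-\eps\lambda,\;t-j\eps).
\end{array}
\end{equation}

\subsection*{Charts}
A {\bf chart} is an analytic map $e$ from a neighborhood of $0$ in $\fg$ to $G$, with $e(0)=1$ and $de_0=\mathrm{id}$. No equivariance is required. Up to errors of second order, any two charts agree and the group law is addition. Thus, for lattices $\Lambda_0\subset\Lambda$ in $\fg$ and $n\gg0$, the set $K_n(\Lambda):=e(\varpi^n\Lambda)$ is a compact open subgroup, and $e(\varpi^nY)\mapsto Y$ induces an isomorphism
\begin{equation}\label{eq:chart}
K_n(\Lambda)/K_n(\Lambda_0)\cong\Lambda/\Lambda_0.
\end{equation}
For $n\gg0$, two given charts produce the same groups and the same isomorphism.

In particular, if $\Lambda=\fg_{x\ge s}$, $\Lambda_0=\fg_{x>s}$ and $n\gg0$, then the two groups are $G_{x\ge s+n}$ and $G_{x>s+n}$, and \eqref{eq:chart} is the Moy--Prasad isomorphism followed by $\varpi^{-n}$. Indeed, for split $\bG$ the Moy--Prasad groups and isomorphisms are given by the torus and root coordinates on the big cell, and these coordinates form a chart. For tame $\bG$ they are obtained by restriction from a tame splitting field \cite[\S1]{Adl98}, to which $e$ extends as a power series.

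\section{Reduction to a single level}\label{sec:red}

The two sides of \eqref{eq:main} have the following properties in common.

\begin{definition}
Let $-\infty\le r<\infty$. An {\bf additive family} above $r$ is a collection of functions $\delta_{x,s}:\fg^*_{x=-s}\to\C$, for $x\in\cB$ and $s>r$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta_{g.x,s}(g.\phi)=\delta_{x,s}(\phi)$ for all $g\in G$;
\item $\delta_{x,s}(\phi)=0$ unless $\phi$ is degenerate;
\item for $(y,t)$ close enough to $(x,s)$ and all $\varphi\in\fg^*_{y=-t}$,
\begin{equation}\label{eq:add}
\delta_{y,t}(\varphi)=\sum_{\chi\in\fg^*_{x=-s},\;\chi\subset\varphi}\delta_{x,s}(\chi).
\end{equation}
\end{enumerate}
The family {\bf vanishes at level} $s$ if $\delta_{x,s}=0$ for every $x$.
\end{definition}

By \eqref{eq:near}, each $T\in J\otimes\C$ defines an additive family $\phi\mapsto T(\phi)$ above $-\infty$. The multiplicities $m$ form an additive family above $\depth(\pi)$. Here (a) is clear and (b) is \eqref{eq:depth}. For (c), the abelian $p$-group $G_{x=s}$ acts diagonalizably on $\pi^{G_{x>s}}$, and its character $\psi_\chi$ restricts to $\psi_\varphi$ on $G_{y\ge t}$ exactly when $\chi\subset\varphi$.

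The next three propositions are independent of each other. They are proved in \S\S\ref{sec:down}--\ref{sec:unique}.

\begin{proposition}\label{prop:down}
If an additive family above $r$ vanishes at a level $n>r$, then it vanishes at every level in $(r,n]$.
\end{proposition}

\begin{proposition}\label{prop:high}
For every sufficiently large integer $n$, some $T_n\in J$ agrees with $m$ on all cosets of level $n$.
\end{proposition}

\begin{proposition}\label{prop:unique}
Let $n\in\R$. If $T\in J\otimes\C$ vanishes at every level $\le n$, then $T=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A_n$ be the affine subspace of those $T\in J$ that agree with $m$ at all levels in $(\depth(\pi),n]$. For large $n$ it contains $T_n$, by Proposition \ref{prop:down} applied to $m-T_n$. The $A_n$ decrease and $J$ is finite-dimensional, so they have a common point $T=\sum c_\cO(\pi,\psi)\mu_\cO$. This proves \eqref{eq:main} with rational coefficients.

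By Propositions \ref{prop:down} and \ref{prop:unique}, an element of $J\otimes\C$ is determined by its values at any one level. In particular the coefficients are unique.

Finally let $\operatorname{char}(F)=0$ and $C=\C$. Let $x$ run through a finite set representing the facets modulo $G$, let $n$ be a large integer, and let $\phi\in\fg^*_{x=-n}$. Take $f$ to be $\vol(G_{x\ge n})^{-1}\psi_\phi^{-1}$ on $G_{x\ge n}$ and zero elsewhere. Then $\Theta_\pi(f)=m_{x,n}(\phi)$. Since $\exp$ is a chart, $\widehat{f\circ\exp}$ is the characteristic function of $\phi$. So by \eqref{eq:HC}, $\sum\tilde c_\cO(\pi,\tilde\psi)\mu_\cO$ agrees with $T$ at level $n$, and hence equals $T$.
\end{proof}

\section{Proof of Proposition \ref{prop:down}}\label{sec:down}

Suppose that the family $\delta$ fails to vanish at some levels in $(r,n]$, and let $s$ be their supremum. Choose $s_i\to s$ and $x_i$ with $\delta_{x_i,s_i}\ne0$. We may assume $x_i\to x$, and then $\delta_{x,s}\ne0$ by \eqref{eq:add}. In particular $s<n$. We reach a contradiction by showing that $\delta$ does not vanish at level $s+2\eps$ for small $\eps>0$.

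Put $V=\fg^*_{x=-s}$ and $\sG=\sG_x$. Among the $\phi\in V$ with $\delta_{x,s}(\phi)\ne0$, choose one whose geometric orbit $\sG\phi$ has the largest dimension. Let $\lambda$ be as in \ref{H1}, so that $\phi\in V_2$. We claim that
\begin{equation}\label{eq:claim}
\chi\in\phi+V_{<2}\ \text{ and }\ \delta_{x,s}(\chi)\ne0\quad\Longrightarrow\quad\chi\in\sG(k)\phi.
\end{equation}
Granting this, let $y=x-\eps\lambda$. By \eqref{eq:move} with $j=2$, the union of the cosets in $\phi+V_{<2}$ is a coset $\varphi$ of level $s+2\eps$ at $y$. By \eqref{eq:add} and \eqref{eq:claim}, $\delta_{y,s+2\eps}(\varphi)$ is a positive integer multiple of $\delta_{x,s}(\phi)$. It is therefore non-zero, as required.

To prove \eqref{eq:claim} we work over $\bar k$. As $\chi$ is degenerate, \ref{H1} shows that $\sG\chi$ is stable under non-zero scalars. It thus contains
\[
\chi_a:=a^2\lambda(a)^{-1}\chi\qquad(a\in\bar k^\times),
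\]
and $\chi_a\to\phi$ as $a\to0$. So $\phi\in\overline{\sG\chi}$, and the choice of $\phi$ forces $\sG\chi=\sG\phi$.

Let $\sP\subset\sG$ be the parabolic subgroup on which $\lambda$ has weights $\ge0$, and $\sU$ the opposite unipotent radical, on which it has weights $<0$. The big cell $\sU\sP$ is open in $\sG$ and orbit maps are open, so $\sU\sP\phi$ is a neighborhood of $\phi$ in $\sG\phi$. Hence $\chi_a=vb\phi$ for some $a\ne0$, $v\in\sU$ and $b\in\sP$. Then
\[
v^{-1}\chi_a=b\phi\in(\phi+V_{<2})\cap V_{\ge2}=\{\phi\},
\]
and so $\chi=\lambda(a)v\lambda(a)^{-1}\phi\in\sU\phi$. The stabilizer of $\phi$ in $\sU$ is connected, because conjugation by $\lambda$ preserves it and contracts it to $1$. Lang's theorem now gives $\chi\in\sU(k)\phi$. \qed

\section{Proof of Proposition \ref{prop:high}}\label{sec:high}

Let $R$ be the $\Q$-vector space of germs at infinity of rational sequences: two sequences, defined for $n\gg0$, are identified when they eventually agree. We construct an $R$-valued invariant distribution on $\cN$.

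For a lattice $\Lambda\subset\fg$, let $\Lambda^\perp=\{X\in\fg^*\mid\langle X,\Lambda\rangle\subset\fm_F\}$. Given $X\in\fg^*$, choose a lattice $\Lambda_0\subset\Lambda$ with $X\in\Lambda_0^\perp$. The coset $X+\Lambda^\perp$ defines the character $\tilde\psi(\langle X,\cdot\rangle)$ of $\Lambda/\Lambda_0$, and so by \eqref{eq:chart} a character of $K_n(\Lambda)$ for $n\gg0$. Let $\nu_n(X+\Lambda^\perp)$ be its multiplicity in $\pi$, and let $\nu(X+\Lambda^\perp)\in R$ be the germ of this sequence. The germ does not depend on the chart. For any $s\in\R$ and $\phi\in\fg^*_{x=-s}$ we have
\begin{equation}\label{eq:nu}
\nu_n(\phi)=m_{x,s+n}(\varpi^{-n}\phi)\qquad(n\gg0).
\end{equation}

\smallskip\noindent
{\it $\nu$ is a distribution.} If $\Lambda\subset\Lambda_1$, the cosets of $\Lambda_1^\perp$ in $X+\Lambda^\perp$ correspond to the extensions of our character to the abelian $p$-group $\Lambda_1/\Lambda_0$. Decomposing $\pi^{K_n(\Lambda_0)}$ under this group shows that $\nu$ is additive under such subdivisions. So it extends to a linear map $C_c^\infty(\fg^*,\Q)\to R$.

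\smallskip\noindent
{\it $\nu$ is invariant.} Conjugation by $g\in G$ preserves multiplicities in $\pi$, and $Y\mapsto g\,e(\Ad(g)^{-1}Y)\,g^{-1}$ is another chart.

\smallskip\noindent
{\it $\nu$ is supported on $\cN$.} By \eqref{eq:depth} and \eqref{eq:nu}, $\nu$ vanishes on every non-degenerate coset, of any level. As multiplicities are non-negative, it also vanishes on all compact open subsets of such a coset. It remains to see that each $X\notin\cN$ lies in a non-degenerate coset; compare \cite{AD02}. Consider the numbers $t$ such that $\fg^*_{x\ge t}$ meets the orbit of $X$ for some $x$, which we may take in a fixed compact chamber. They are bounded above, since $0$ is not in the closure of that orbit. By \eqref{eq:near} there is a largest one, say $X\in\fg^*_{x\ge t}$. If $X+\fg^*_{x>t}$ were degenerate, then \ref{H1} and \eqref{eq:move} would give $X\in\fg^*_{y>t}$ for $y=x+\eps\lambda$, contradicting maximality.

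\smallskip
Thus $\nu$ factors through the $G$-coinvariants of $C_c^\infty(\cN,\Q)$, whose dual $J$ has the finite basis $(\mu_\cO)$. Hence $\nu=\sum a_\cO\mu_\cO$ with $a_\cO\in R$. Represent each $a_\cO$ by a sequence $(a_{\cO,n})$, and put
\[
T_n(\Omega):=\sum_{\cO}a_{\cO,n}\,\mu_\cO(\varpi^n\Omega).
\]
Dilations preserve $J$, so $T_n\in J$. For each $x\in\cB$ and $\phi\in\fg^*_{x=0}$, equation \eqref{eq:nu} says that $T_n(\varpi^{-n}\phi)=m_{x,n}(\varpi^{-n}\phi)$ for $n\gg0$. There are finitely many facets modulo $G$, and each $\fg^*_{x=0}$ is finite. So one lower bound on $n$ serves for all $x$ and $\phi$. \qed

\section{Proof of Proposition \ref{prop:unique}}\label{sec:unique}

Suppose $T\ne0$. Then we can fix $t\ge-n$ such that
\begin{equation}\label{eq:nonzero}
T(X+\fg^*_{x>t})\ne0
\end{equation}
for some $x\in\cB$ and $X\in\fg^*$. Consider the numbers $u\le t$ for which \eqref{eq:nonzero} has a solution $(x,X)$ with $X\in\fg^*_{x\ge u}$. They form a closed set. Indeed, given $u_i\to u$ with solutions $(x_i,X_i)$, we may assume $x_i\to x$; by \eqref{eq:near}, $X_i+\fg^*_{x_i>t}$ is then for large $i$ a finite union of cosets of $\fg^*_{x>t}$ inside $\fg^*_{x\ge u}$, and $T$ is non-zero on one of them.

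Take the largest $u$, with a solution $(x,X)$. We have $u<t$, since $T$ vanishes at level $-t$. We may take $X$ nilpotent, since $T$ is supported on $\cN$. Choose $\lambda$ for $X+\fg^*_{x>u}$ as in \ref{H1} and \ref{H2}, and let $y=x+\eps\lambda$. By \eqref{eq:move} with $j=0$ and the first half of \ref{H2},
\[
X\in\fg^*_{y>u}\qquad\text{and}\qquad\fg^*_{x>t}\subset\fg^*_{y>t}\subset[\fg_{x\ge t-u},X]+\fg^*_{x>t}.
\]
By the second half of \ref{H2}, $X+\fg^*_{y>t}$ is then a finite disjoint union of conjugates of $X+\fg^*_{x>t}$. So $(y,X)$ also satisfies \eqref{eq:nonzero}, which contradicts the maximality of $u$. \qed

\section{Additional remarks}

\begin{remark}
The proof of existence and uniqueness uses only two properties of $\pi$, namely admissibility and \eqref{eq:depth}. The expansion \eqref{eq:HC} enters only in the last assertion of Theorem \ref{thm:main}, which refers to it.
\end{remark}

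\begin{remark}\label{rmk:SL}
Hypothesis \ref{H2} is used only in \S\ref{sec:unique}, that is, for uniqueness. So rational numbers satisfying \eqref{eq:main} exist whenever $\bG$ is tame and \ref{H1} and \ref{H3} hold.

This covers $\SL_N(F)$ with $\operatorname{char}(F)=0$, for all $N$ and $p$. Only \ref{H1} needs checking. Here $\fg^*=\mathfrak{gl}_N(F)/F$ with the quotient filtration. If a matrix in $\mathfrak{gl}_N(F)_{x\ge u}$ is a nilpotent matrix plus a scalar, then that scalar is an eigenvalue and so has valuation $\ge u$. Hence a degenerate coset is represented by a nilpotent matrix in $\mathfrak{gl}_N(F)_{x\ge u}$. This matrix induces a homogeneous nilpotent endomorphism of the $\R/\Z$-graded $k$-vector space attached to the lattice filtration of $F^N$ at $x$. Choose a homogeneous Jordan basis, and let $\lambda$ act with weights $1-d,3-d,\dots,d-1$ along each block of size $d$.

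For $\SL_p(\Q_p)$, Tsai \cite[\S5]{Tsa25b} points out that the main results of \cite{De02b} fail, and that the multiplicities $m_{x,s}(\phi)$ do not determine the expansion \eqref{eq:HC}. The existence assertion of Theorem \ref{thm:main} nevertheless holds for this group.
\end{remark}

\end{document}
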